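\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\dot H^{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Higher-order Schr\"odinger-Hartree-Maxwell type equations]{The scattering threshold for higher-order Schr\"odinger-Hartree-Maxwell type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the focusing energy-critical equations
\begin{equation*}
i\partial_tu+(-\Delta)^su=\left(\frac{1}{|x|^{\sigma}}\ast|u|^{p}\right)|u|^{p-2}u\qquad\text{in }\ \R\times\R^n,
\end{equation*}
where $1<s<\frac n2$ is a real number, $0<\sigma<n$ and $p=\frac{2n-\sigma}{n-2s}\geq2$. Dai, Liu and Qin showed that the positive static solutions are the translates and dilates of one explicit function $Q$. We prove that $Q$ is the threshold for global existence and scattering, for arbitrary data in $\dot H^s$. Neither symmetry nor finite mass is assumed. The result holds for $n\geq6$, and for $n=5$ when $s\leq2$, so for integer $s$ it covers every admissible dimension. We first establish a Morawetz inequality which is coercive up to the level of $Q$. We then iterate it against a double Duhamel estimate to obtain a Liouville type theorem for compact solutions. The threshold theorem for pure power nonlinearities is also derived.
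\end{abstract}
\maketitle
{\small {\bf Keywords:} Higher-order fractional Laplacians; Schr\"odinger-Hartree-Maxwell equations; Ground states; Scattering; Morawetz inequalities; Liouville type theorems.}

\section{Introduction}
\subsection{The threshold for nonlocal nonlinearities: $0<\sigma<n$}
In this paper, we investigate the long time behaviour of solutions to
\begin{equation}\label{PDE}
i\partial_tu+(-\Delta)^su=F(u):=\Phi_u|u|^{p-2}u,\qquad \Phi_u:=\frac1{|x|^\sigma}\ast|u|^p,
\end{equation}
with data $u(0)=u_0\in\Hs(\R^n)$, where
\begin{equation}\label{range}
1<s<\frac n2,\qquad 0<\sigma<n,\qquad p=\frac{2n-\sigma}{n-2s}\geq2 .
\end{equation}
The condition $p\geq2$, that is $\sigma\leq4s$, makes the function $|u|^{p-2}u$ locally Lipschitz. The choice $\sigma=4s$ gives the Schr\"odinger-Hartree equation, and $\sigma=n-2s$ gives the Schr\"odinger-Maxwell equation. The conserved energy is
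\begin{equation*}
E(u)=\frac12K(u)-\frac1{2p}V(u),\qquad K(u):=\|u\|_{\Hs}^2,\qquad V(u):=\int_{\R^n}\Phi_u|u|^p\,dx .
\end{equation*}
Both $K$ and $V$ are invariant under the symmetries
\[
T_{\lambda,y}f(x):=\lambda^{-\frac{n-2s}2}f\Big(\frac{x-y}\lambda\Big),\qquad\lambda>0,\quad y\in\R^n .
\]
By a solution we always mean a strong solution on its maximal interval $(T_-,T_+)$, as constructed in Section 2. It \emph{scatters} forward in time if $T_+=+\infty$ and $e^{-it(-\Delta)^s}u(t)$ converges in $\Hs$ as $t\to+\infty$. Backward scattering is defined in the same way.

Dai, Liu and Qin \cite{DLQ} proved that the positive classical static solutions to \eqref{PDE} are exactly the functions $T_{\lambda,y}Q$, where
\[
Q(x)=c_{n,s,\sigma}\,(1+|x|^2)^{-\frac{n-2s}2}
\]
with an explicit constant. One has $K(Q)=V(Q)$, and Lieb's sharp inequalities \cite{Lieb} give (see \cite{DLQ})
\begin{equation}\label{sharp}
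V(f)\leq K(Q)^{1-p}K(f)^p,\qquad f\in\Hs .
\end{equation}
The extremals with $K(f)=K(Q)$ form the set $\mathcal M:=\{e^{i\theta}T_{\lambda,y}Q\}$. A motivation given in \cite{DLQ} for the classification is that the ground state should be the threshold for global well-posedness and scattering of \eqref{PDE}. Our purpose is to prove this.

For $s=1$, such statements have a long history. For the pure power equation, Kenig and Merle \cite{KM} treated radial data. The symmetry assumption was removed by Killip and Visan \cite{KV} for $n\geq5$, by Dodson \cite{D} for $n=4$, and recently by Su and Zhao \cite{SZ} for $n=3$. For the Hartree equation with $\sigma=4$, the radial case is due to Miao, Xu and Zhao \cite{MXZ3} and the general case to Li, Miao and Zhang \cite{LMZ}. Chung and Han \cite{CH} treated $n=3$ and all $0<\sigma<3$.

Less is known for $s>1$. For $s=2$ and radial data, the energy-critical pure power equation was studied by Miao, Xu and Zhao \cite{MXZ} and Pausader \cite{P1}, and energy-subcritical Hartree equations by Saanouni \cite{Sa}. Inui, Komada and Nishimura \cite{IKN} obtained non-radial scattering below an action threshold for finite mass solutions of the fourth-order pure power equation. We know of no earlier threshold theorem for \eqref{PDE} with $s>1$ and non-radial data.

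There are two obstacles. First, the equation has no Galilean invariance, so a moving solution cannot be brought to rest. Second, when $n\leq4s$, a function that decays like $Q$ has infinite mass. The mass of $Q$ in a ball of radius $R$ grows like $R^{4s-n}$ for $n<4s$, and this exponent is unbounded as $s$ increases.

Our results are proved under the assumption
\begin{equation}\label{dim}
n\geq6,\qquad\text{or}\qquad n=5\ \text{ and }\ s\leq2 .
\end{equation}
We call a solution \emph{compact} if there is a compact set $\mathcal C\subset\Hs$ such that every $u(t)$ has the form $T_{\lambda,y}f$ with $f\in\mathcal C$. Static solutions, travelling waves and time-periodic solutions are compact. The core of the paper is the following Liouville type theorem.

\begin{thm}\label{Thm0}
Assume \eqref{range} and \eqref{dim}. Suppose that $u$ is a compact solution to \eqref{PDE} with $E(u)\leq E(Q)$ and $\sup_tK(u(t))<K(Q)$. Then $u\equiv0$.
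\end{thm}

From Theorem \ref{Thm0} and the concentration-compactness method of \cite{KM}, we deduce our main result.

\begin{thm}\label{Thm}
Assume \eqref{range} and \eqref{dim}. Let $u_0\in\Hs(\R^n)$ satisfy $E(u_0)<E(Q)$.
\begin{enumerate}
\item[(i)] If $\|u_0\|_{\Hs}<\|Q\|_{\Hs}$, then the solution to \eqref{PDE} is global and scatters in both time directions.
\item[(ii)] Otherwise $\|u_0\|_{\Hs}>\|Q\|_{\Hs}$, and the solution scatters in neither direction.
\end{enumerate}
\end{thm}

\begin{rem}
The threshold is sharp, since $Q$ does not scatter. Condition \eqref{dim} follows from \eqref{range} if $s$ is an integer, if $s\geq\frac52$, or if $\sigma=4s$. The cases $n=3,4$, and the case $n=5$ with $2<s<\frac52$, are not settled here.
\end{rem}

At the energy of $Q$, the only obstruction to scattering is the family classified in \cite{DLQ}.

\begin{cor}\label{Cor}
Assume \eqref{range} and \eqref{dim}. Let $E(u_0)=E(Q)$ and $\|u_0\|_{\Hs}<\|Q\|_{\Hs}$. Then either $u$ scatters forward in time, or $\operatorname{dist}_{\Hs}(u(t_k),\mathcal M)\to0$ for some sequence $t_k\to T_+$.
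\end{cor}

Let us describe the proof of Theorem \ref{Thm0}. We use the multiplier $\frac x{|x|}\cdot\nabla$ of Lin and Strauss \cite{LS}, which is usually associated with defocusing problems. The derivative of $x/|x|$ is a multiple of a projection of rank $n-1$, and the virial functional of such a projection is positive below $Q$. Virial identities in transverse directions go back to Pausader \cite{P2}. Their positivity below a ground state was found, for other equations, by Inui and Nishimura \cite{IN} and in \cite{IKN}. Directional stretching is also used in \cite{CH}. We prove this positivity for \eqref{PDE} and localize it. This yields a Morawetz inequality with a frequency cutoff, in the spirit of \cite{CKSTT}, which requires no knowledge of how the solution moves.

When $n\leq4s$, the errors in this inequality may be too large to conclude, and we remove them by an iteration. A bound on the low frequencies limits, through the Morawetz inequality, the time that the solution spends in any ball. In turn, this improves the low frequency bound through a spatially localized form of the double Duhamel argument of \cite{CKSTT,KV}. Each round gains a fixed power because $n>2s$.

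\subsection{The threshold for pure power nonlinearities: $\sigma=n$}
The formal endpoint $\sigma=n$ of \eqref{PDE} is
\begin{equation}\label{NLS}
i\partial_tu+(-\Delta)^su=|u|^{\frac{4s}{n-2s}}u .
\end{equation}
It corresponds to $p=\frac n{n-2s}$ and $\Phi_u=|u|^p$. Here \eqref{sharp} is the sharp Sobolev inequality, and $Q$ is normalized to be a static solution to \eqref{NLS}.

\begin{thm}\label{Thm3}
Assume $1<s<\frac n2$ and \eqref{dim}. Then Theorem \ref{Thm0}, Theorem \ref{Thm} and Corollary \ref{Cor} hold for equation \eqref{NLS}.
\end{thm}

The plan of the paper is the following. Section 2 contains the local theory, and Section 3 the transverse coercivity. In Section 4 we derive the first decay estimates for compact solutions, and in Section 5 the Morawetz inequality. Theorems \ref{Thm0}, \ref{Thm} and \ref{Thm3} are proved in Sections 6, 7 and 8.

We write $A\lesssim B$ for $A\leq CB$. The positive constants $C$ and $c$ depend on $n,s,\sigma$, and in Sections 4--6 also on the compact solution under study.

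\section{The Cauchy problem}
Put $H:=(-\Delta)^s$ and $\mu:=\frac{n-2s}2$, so that
\[
p\mu=n-\frac\sigma2,\qquad (p-1)\mu>s .
\]
We write $[a]:=L^{n/a}(\R^n)$, and $[a]_w$ for the corresponding weak space. Thus indices add in H\"older's inequality, $L^2=[\frac n2]$, and $f\in\Hs$ implies $f\in[\mu]$ and $\nabla f\in[\mu+1]$. The Hardy-Littlewood-Sobolev inequality reads
\begin{equation}\label{HLS}
\big\||x|^{-\sigma}\ast f\big\|_{[a-n+\sigma]}\lesssim\|f\|_{[a]},\qquad n-\sigma<a<n .
\end{equation}
Let $P_{\leq N}$ be the multiplier $\varphi(\xi/N)$, where $0\leq\varphi\leq1$ is smooth, radial, equal to $1$ on $B_1$ and supported in $B_2$. Set $P_{>N}:=1-P_{\leq N}$ and $P_N:=P_{\leq N}-P_{\leq N/2}$.

The Hessian of $|\xi|^{2s}$ is nondegenerate for $\xi\neq0$. By stationary phase, the kernels of $P_Ne^{itH}$ and $P_N^2e^{itH}$ are therefore bounded by
\begin{equation}\label{kernel}
CN^n\langle N^{2s}t\rangle^{-\frac n2}\Big(1+\frac{N|x|}{\langle N^{2s}t\rangle}\Big)^{-n-1}.
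\end{equation}
Interpolation and Bernstein's inequality give, for $\gamma,\gamma'\in[0,\frac n2]$,
\begin{equation}\label{disp}
\|P_Ne^{itH}f\|_{[\frac n2-\gamma']}\lesssim N^{\gamma+\gamma'}\langle N^{2s}t\rangle^{-\min(\gamma,\gamma')}\|f\|_{[\frac n2+\gamma]} .
\end{equation}
The theorem of Keel and Tao \cite{KT}, applied on each dyadic block and summed by Littlewood-Paley theory, gives the Strichartz estimate
\begin{equation}\label{Str}
\begin{split}
\|u\|_X&:=\sup_{2\leq q\leq\infty}\big\||\nabla|^{s+\frac{2s-2}q}u\big\|_{L^q_t[\frac n2-\frac2q]}\\
&\lesssim\|u(t_0)\|_{\Hs}+\|\nabla(i\partial_t+H)u\|_{L^2_t[\frac n2+1]} .
\end{split}
\end{equation}
Only one derivative falls on the forcing term, whatever $s$ is. By Sobolev embedding, $\|u\|_X$ controls $\nabla^ju$ in $L^q_t[\mu+j-\frac{2s}q]$ for $j=0,1$ and $q\geq2$, provided that the index is positive.

Fix a large number $q_0$, put $\kappa:=2s/q_0$, and define
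\[
S:=L^{q_0}_t[\mu-\kappa],\qquad S':=L^{q_0/(2p-1)}_t[n-\mu-(2p-1)\kappa].
\]

\begin{lem}\label{est}
On any time interval, with $t_0$ in its closure (possibly $t_0=\pm\infty$),
\begin{gather}
\Big\|\int_{t_0}^te^{i(t-t')H}G(t')\,dt'\Big\|_S\lesssim\|G\|_{S'},\label{e1}\\
\|F(u)-F(v)\|_{S'}\lesssim(\|u\|_S+\|v\|_S)^{2p-2}\|u-v\|_S,\label{e2}\\
\|\nabla F(u)\|_{L^2_t[\frac n2+1]}\lesssim\|u\|_S\|u\|_X^{2p-2}.\label{e3}
\end{gather}
\end{lem}
\begin{proof}
Sum \eqref{disp} over dyadic $N$ with $\gamma=s-(2p-1)\kappa>1$ and $\gamma'=s+\kappa$. This gives the decay $|t|^{-1+(2p-2)/q_0}$, and \eqref{e1} follows by fractional integration in time. Estimate \eqref{e2} follows from \eqref{HLS}, H\"older's inequality and $p\geq2$.

For \eqref{e3}, we first note that
\[
\|\Phi_u\|_{L^{q_0}_t[\frac\sigma2-\kappa]}+\|\nabla\Phi_u\|_{L^{q_0}_t[\frac\sigma2+1-\kappa]}\lesssim\|u\|_S\|u\|_{L^\infty_t\Hs}^{p-1}.
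\]
Here the derivative is put on $|u|^p$ if $\sigma>2$, and on the kernel if $\sigma\leq2$. Now
\[
|\nabla F(u)|\lesssim|\nabla\Phi_u||u|^{p-1}+\Phi_u|u|^{p-2}|\nabla u|.
\]
We estimate the remaining $p-1$ factors in $L^q_t$, where $\frac{p-1}q=\frac12-\frac1{q_0}$. This is allowed because $q>2$ and $(p-1)\mu>s$. The spatial indices add up to $\frac n2+1$.
\end{proof}

Consider the integral equation
\begin{equation}\label{IE}
u(t)=\ell(t)-i\int_{t_0}^te^{i(t-t')H}F(u(t'))\,dt' .
\end{equation}
A strong solution is a function in $C_t\Hs$, locally in $S$, which satisfies \eqref{IE} with $\ell=e^{i(t-t_0)H}u(t_0)$.

\begin{prop}\label{LWP}
\emph{(i)} Let $\ell=e^{itH}f$ with $f\in\Hs$. If $\|\ell\|_{S(I)}$ is small in terms of $\|f\|_{\Hs}$, then \eqref{IE} has a solution in $X(I)\cap C(I;\Hs)$ with $\|u\|_S\leq2\|\ell\|_S$. Here $t_0=\pm\infty$ is allowed. Every $u_0\in\Hs$ has a unique maximal strong solution, and its energy is constant.

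\emph{(ii)} A solution which is bounded in $\Hs$ and belongs to $S([0,T_+))$ scatters forward in time.

\emph{(iii)} Let $u$ and $\tilde u$ be locally in $S$ and solve \eqref{IE} on $I$ with arbitrary terms $\ell$ and $\tilde\ell$. If $\|\tilde u\|_{S(I)}\leq L$ and $\|\ell-\tilde\ell\|_{S(I)}\leq\varepsilon\leq\varepsilon(L)$, then $\|u-\tilde u\|_{S(I)}\leq C(L)\varepsilon$.
\end{prop}
\begin{proof}
By \eqref{Str} and Lemma \ref{est}, the right side of \eqref{IE} is a contraction in the metric of $S$ on the set
\[
\{\|u\|_X\leq C\|f\|_{\Hs},\ \|u\|_S\leq2\|\ell\|_S\}.
\]
Part (iii) and uniqueness follow from \eqref{e1} and \eqref{e2}, after dividing $I$ into finitely many intervals on which $\tilde u$ is small in $S$. In (ii), the same division together with \eqref{Str} and \eqref{e3} gives $\nabla F(u)\in L^2([0,T_+);[\frac n2+1])$. Hence $e^{-itH}u(t)$ converges as $t\to T_+$, which also forces $T_+=+\infty$.

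For the energy, let $u_N=P_{\leq N}u$ and $F_N=P_{\leq N}F(u)$. Then
\[
\frac d{dt}E(u_N)=\re\big\langle F_N-F(u_N),\,i(Hu_N-F_N)\big\rangle .
\]
On compact intervals, the first factor tends to zero weakly in $L^2_t\dot W^{1,\frac{2n}{n+2}}\subset L^2_{t,x}$ as $N\to\infty$, by \eqref{e3}. Moreover $|\nabla|^{-1}Hu_N$ converges strongly in $L^2_t[\frac n2-1]$, and $F_N$ converges strongly in $L^2_{t,x}$. So $E(u)$ is constant.
\end{proof}

We shall also use that a solution in $L^\infty_tH^s$ has constant $L^2$ norm. This holds because $\partial_tu\in L^\infty_tH^{-s}$.

By \eqref{sharp},
\begin{equation}\label{trap}
K(f)\leq K(Q)\quad\Longrightarrow\quad V(f)\leq K(f)\ \text{ and }\ \frac{E(f)}{E(Q)}\geq\frac{K(f)}{K(Q)} .
\end{equation}
Hence a solution with $E(u)\leq E(Q)$ never reaches the level $K=K(Q)$, unless it is a static element of $\mathcal M$.

\section{Transverse coercivity}
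Let $\Gamma$ be the closed convex cone of matrices generated by the orthogonal projections of rank $n-1$. For $A\in\Gamma$, define
\begin{gather*}
K_A(f):=\int|\xi|^{2s-2}(A\xi\cdot\xi)|\hat f|^2d\xi,\qquad J(A,z):=\frac1{2sp}\Big((p-2)\tr A+\sigma\frac{Az\cdot z}{|z|^2}\Big),\\
V_A(f):=\iint J(A,x-x')\frac{|f(x)|^p|f(x')|^p}{|x-x'|^\sigma}\,dx\,dx' .
\end{gather*}
When $A$ is the identity, $K_A=K$ and $V_A=V$.

\begin{prop}\label{coer}
We have $V_A(f)\geq c\,(\tr A)V(f)$ for all $A\in\Gamma$ and $f\in\Hs$. Moreover, for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that
\[
V_A(f)\leq(1-c_\varepsilon)K_A(f),\qquad A\in\Gamma,
\]
whenever $E(f)\leq E(Q)$ and $K(f)\leq(1-\varepsilon)K(Q)$.
\end{prop}
\begin{proof}
By linearity and rotation, we may assume that $A$ is the projection onto the variables $\tilde x=(x_2,\dots,x_n)$, and that $f\neq0$. Put $f_\tau(x):=\tau^{\frac{n-1}2}f(x_1,\tau\tilde x)$. Changing variables, we find
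\[
\tau\partial_\tau K(f_\tau)=2sK_A(f_\tau),\qquad\tau\partial_\tau V(f_\tau)=2sp\,V_A(f_\tau).
\]
For $\tau\geq1$ we have $K(f_\tau)\leq\tau^{2s}K(f)$ and, since $s\geq1$, $K_A(f_\tau)\leq\tau^{2s}K_A(f)$.

On the Fourier side,
\[
V(f_\tau)=C\int m\,\big|\widehat{|f|^p}\big|^2d\xi,\qquad m:=\tau^{(n-1)(p-1)}\big(\xi_1^2+\tau^2|\tilde\xi|^2\big)^{\frac{\sigma-n}2}.
\]
We have $\tau\partial_\tau m=\nu m$, where
\[
\nu=\nu_0+\frac{(n-\sigma)\xi_1^2}{\xi_1^2+\tau^2|\tilde\xi|^2},\qquad\nu_0:=(n-1)(p-1)-(n-\sigma)=(2s-1)p+1>2s .
\]
The bound $\nu\geq\nu_0$ proves the first assertion. Since $\tau\partial_\tau\nu\geq-2(\nu-\nu_0)$ and $\nu\geq2$,
\[
\tau\partial_\tau(\nu m)\geq\big(\nu^2-2(\nu-\nu_0)\big)m\geq\nu_0\,\nu m .
\]
Therefore $V_A(f_\tau)\geq\tau^{\nu_0}V_A(f)$ for $\tau\geq1$.

As $K(f_\tau)\to\infty$ when $\tau\to\infty$, there is $\tau_*\geq(1-\varepsilon)^{-1/2s}$ with $K(f_{\tau_*})=K(Q)$. By \eqref{trap},
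\[
0\leq E(f_{\tau_*})-E(f)\leq sK_A(f)\int_1^{\tau_*}\tau^{2s-1}d\tau-sV_A(f)\int_1^{\tau_*}\tau^{\nu_0-1}d\tau .
\]
The ratio of the first integral to the second is strictly decreasing in $\tau_*$, and tends to $1$ as $\tau_*\to1$. This proves the second assertion.
\end{proof}

\section{Compact solutions and their decay}
In Sections 4--6, we suppose that Theorem \ref{Thm0} is false. We first normalize the counterexample, following \cite{KV}.

\begin{lem}\label{red}
There are a compact set $\mathcal C\subset\Hs\setminus\{0\}$, on which $E\leq E(Q)$ and $K<K(Q)$, and a global solution $u$ such that
\begin{equation}\label{comp}
u(t)\in T_{\lambda(t),x(t)}\mathcal C,\qquad0<\lambda(t)\leq1,\qquad t\in\R .
\end{equation}
If $\lambda$ is bounded away from zero on a half-line, then $|x(t)|\lesssim1+|t|$ there.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the closure of the normalized orbit of a counterexample. It does not contain $0$, because $K\geq2E>0$ by \eqref{trap}. Let $\mathcal A$ be the union of the sets $T_{\lambda,y}\mathcal C$. If a sequence in $\mathcal A$ has a nonzero weak limit, then its parameters $(\log\lambda,y)$ are bounded, so it converges strongly to an element of $\mathcal A$.

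By Proposition \ref{LWP}(iii) and \eqref{IE}, solutions that are uniformly bounded in $\Hs$ and have convergent data converge weakly, locally uniformly on the lifespan of the limit. Hence $\mathcal A$ is invariant under the flow.

Every solution in $\mathcal A$ is global. Indeed, the lifespans of data in $\mathcal C$ are bounded below. So if $T_+<\infty$, then $\lambda(t)\to0$ and $u(t)\rightharpoonup0$ as $t\to T_+$. Since $F(u)$ is bounded in $[\frac n2+s]$, Duhamel's formula from $T_+$ gives
\[
\|u(t)\|_2\leq\|P_{\leq N}u(t)\|_2+\|P_{>N}u(t)\|_2\lesssim(T_+-t)N^s+N^{-s}.
\]
Thus $\|u(t)\|_2^2\lesssim T_+-t$, which contradicts the conservation of mass. The same applies to $T_-$.

The compactness of $\mathcal C\times[-k,k]$ and the weak continuity above now give
\begin{equation}\label{LC}
|t'-t|\leq k\lambda(t)^{2s}\quad\Longrightarrow\quad\Big|\log\frac{\lambda(t')}{\lambda(t)}\Big|+\frac{|x(t')-x(t)|}{\lambda(t)}\leq C(k)
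\end{equation}
for every solution in $\mathcal A$. This implies the last assertion.

For each $k$ there is $t_k$ such that $\lambda(t)\leq2\lambda(t_k)$ whenever $|t-t_k|\leq k\lambda(t_k)^{2s}$. Otherwise we could find times $\tau_j$ with $\lambda(\tau_{j+1})>2\lambda(\tau_j)$ and $|\tau_{j+1}-\tau_j|\leq k\lambda(\tau_j)^{2s}$. Then $|\tau_j-\tau_0|\leq k\lambda(\tau_j)^{2s}$ and $\lambda(\tau_j)\to\infty$, contrary to \eqref{LC}. Normalize $u(t_k)$ and pass to a limit. The resulting solution has $\lambda\leq2$, and one more dilation gives \eqref{comp}.
\end{proof}

From now on $u$ denotes this solution, and $F=F(u)$, $\Phi=\Phi_u$. By \eqref{comp},
\begin{equation}\label{small}
\lim_{N\to0}\ \sup_t\|P_{\leq N}u(t)\|_{\Hs}=0 .
\end{equation}
Also, uniformly in $t$, the function $u(t)$ is the sum of a term bounded in $L^1$ and a term arbitrarily small in $\Hs$. By \eqref{disp}, $e^{-itH}u(t)\rightharpoonup0$ as $t\to\pm\infty$. Therefore, in the sense of weak limits,
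\begin{equation}\label{Duh}
u(t)=i\int_t^{+\infty}e^{i(t-t')H}F(t')\,dt'=-i\int_{-\infty}^te^{i(t-t')H}F(t')\,dt' .
\end{equation}

\begin{lem}\label{decay}
There is a number $\gamma$, with $\gamma=\frac n2$ if $n\leq4s$ and $2s<\gamma\leq\frac n2$ if $n>4s$, such that $F\in L^\infty_t[\frac n2+\gamma]$ and
\begin{equation}\label{dec}
N^{2s}\|P_Nu(t)\|_2^2+\|P_Nu(t)\|_{[\frac n2-\gamma]}\lesssim N^{2\gamma-2s}.
\end{equation}
If $n\leq4s$, then $u\in L^\infty_t[a]$ for all $\mu\leq a<2\mu$.
\end{lem}
\begin{proof}
\emph{Step 1.} We first gain a little decay by regularity lifting (cf. \cite{CL}). Let $\mathcal DG(t):=i\int_t^\infty e^{i(t-t')H}G(t')\,dt'$. Let $a$ be close to $\mu$, and let $\varepsilon>0$ be small. Since $1<s<\frac n2$, estimate \eqref{disp} and real interpolation give
\[
\|P_N\mathcal DG\|_{L^\infty_t[a\pm\varepsilon]}\lesssim N^{\mp\varepsilon}\|G\|_{L^\infty_t[a+2s]_w}.
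\]
Summing high and low frequencies separately, we see that $\mathcal D$ is bounded from $L^\infty_t[a+2s]_w$ to $L^\infty_t[a]_w$.

Write $F=Wu$ with $W:=\Phi|u|^{p-2}\in L^\infty_t[2s]$. Split $W=W_1+W_2$, where $W_1$ is the restriction of $W$ to $B_R(x(t))$. By \eqref{comp}, $W_2$ is arbitrarily small in $L^\infty_t[2s]$ when $R$ is large. Then $v\mapsto\mathcal D(W_2v)$ is a contraction both on $L^\infty_t[\mu]_w$ and on $L^\infty_t([\mu]_w\cap[\mu+2\varepsilon]_w)$. The function $\mathcal D(W_1u)$ lies in the second space, because $W_1u$ is supported in a ball of fixed radius. By \eqref{Duh} and uniqueness of the fixed point, so does $u$. Taking $\varepsilon<\min(\frac\sigma2,\mu)$, we obtain
\begin{equation}\label{gain}
u\in L^\infty_t[\mu+\varepsilon],\qquad W\in L^\infty_t[2s+\varepsilon],\qquad F\in L^\infty_t[\tfrac n2+s+\varepsilon].
\end{equation}

\emph{Step 2.} Suppose that $F\in L^\infty_t[\frac n2+\gamma]$ for some $1<\gamma\leq\frac n2$. We claim that
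\begin{equation}\label{two}
\|P_Nu(t)\|_{[\frac n2-\gamma']}\lesssim N^{\gamma+\gamma'-2s}\qquad\text{if }\ 0\leq\gamma'\leq\gamma,\quad\gamma+\gamma'>2 .
\end{equation}
The proof uses only \eqref{Duh} and \eqref{disp}, so by scaling we may take $N=1$ and $t=0$. The case $\gamma'=\gamma$ follows from either formula in \eqref{Duh}. If $\gamma>2$, pairing the two formulas gives
\[
\|P_1u(0)\|_2^2\lesssim\int_0^\infty\int_{-\infty}^0\langle t'-t''\rangle^{-\gamma}dt''dt'\lesssim1,
\]
and we interpolate. If $\gamma\leq2$, consider for $T\geq1$
\[
w_T:=i\int_T^{2T}P_1e^{-it'H}F(t')\,dt'=P_1e^{-iTH}u(T)-P_1e^{-2iTH}u(2T).
\]
Then $\|w_T\|_{[\frac n2-\gamma]}\lesssim T^{1-\gamma}$. Pair the two expressions for $w_T$, using the backward formula for $u(T)$ and the forward formula for $u(2T)$. This gives $\|w_T\|_2^2\lesssim T^{2-\gamma}\log(2+T)$. Hence
\[
\|w_T\|_{[\frac n2-\gamma']}\lesssim T^{1-\frac{\gamma+\gamma'}2}\log(2+T).
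\]
Summing over dyadic $T$, and adding the integral over $[0,1]$, proves \eqref{two}.

\emph{Step 3.} Suppose that $s+\varepsilon\leq\gamma\leq2s$ in Step 2. Take $\gamma'=2s-\gamma+\frac\varepsilon2\in(0,s)$. Then $u\in L^\infty_t[\frac n2-\gamma']$, by \eqref{two} for low frequencies and by Sobolev embedding for high frequencies. Since $F=Wu$, \eqref{gain} allows us to replace $\gamma$ by $\min(\gamma+\frac\varepsilon2,\frac n2)$. Starting from $\gamma=s+\varepsilon$, we reach the asserted $\gamma$ in finitely many steps. As $n\geq5$ and $s>1$, this $\gamma$ exceeds $2$. The remaining assertions follow from \eqref{two}.
\end{proof}

We keep this value of $\gamma$, and say that $(L_\beta)$ holds if
\begin{equation}\tag{$L_\beta$}
\sup_t\Big(\|P_{\leq1/r}u(t)\|_{\Hs}^2+\|P_{\leq1/r}u(t)\|_{[\frac n2-\gamma]}\Big)\lesssim r^{\beta+1-2s},\qquad r\geq1 .
\end{equation}
By \eqref{dec}, it holds for $\beta=\beta_0:=4s-1-2\gamma$. Note that $\beta_0<2s-1$, and that $\beta_0<-1$ if $n>4s$. Property $(L_\beta)$ implies
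\begin{equation}\label{half}
\|P_Nu(t)\|_{\dot H^{1/2}}^2\lesssim N^{-\beta},\qquad\|P_Nu(t)\|_2^2\lesssim N^{-\beta-1},\qquad N\leq1 .
\end{equation}

\section{A Morawetz inequality below the ground state}
Let $\mathcal B:=\{\theta\,T_{\lambda,y}f:\ 0\leq\theta\leq1,\ \lambda>0,\ y\in\R^n,\ f\in\mathcal C\}$. There are $c_0,\varepsilon_0>0$ such that
\begin{equation}\label{robust}
V_A(h)+c_0(\tr A)V(h)\leq(1-c_0)K_A(h)\qquad\text{if }A\in\Gamma,\ \ \operatorname{dist}_{\Hs}(h,\mathcal B)\leq\varepsilon_0 .
\end{equation}
Indeed, Proposition \ref{coer} applies to all small $h$. It also applies on $\mathcal B$, since $E(\theta f)\leq E(f)$ by \eqref{trap}. On the part of $\mathcal B$ away from $0$, compactness gives $K_A\geq c\tr A$. So the inequality persists in a neighbourhood of that part, with a smaller constant.

Fix a radial Schwartz function $\zeta\geq0$ with $\int\zeta=1$ and $\operatorname{supp}\hat\zeta\subset B_1$. For $R>0$, put
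\[
b(x):=\Big(\zeta\ast\frac{\cdot}{|\cdot|}\Big)\Big(\frac xR\Big),\qquad A:=\nabla b,\qquad Z:=b\cdot\nabla+\frac12\operatorname{div}b,\qquad\langle x\rangle_R:=R+|x| .
\]
Then $|b|\leq1$, $\hat b$ is supported in $B_{1/R}$, and $A(x)\in\Gamma$. Furthermore,
\begin{equation}\label{b}
\begin{gathered}
|\partial^\alpha A|\leq C_\alpha\langle x\rangle_R^{-1-|\alpha|},\qquad\tr A\geq c\langle x\rangle_R^{-1},\\
A\geq cR^{-1}\mathrm{Id}\ \text{ on }B_R,\qquad|\partial_Rb|\lesssim R\langle x\rangle_R^{-2}.
\end{gathered}
\end{equation}
The last bound holds because the moments of $\operatorname{div}(x\zeta)$ of orders $0$ and $1$ vanish. Writing $z=x-x'$, define
\begin{gather*}
k(x,x'):=\frac1{2sp}\Big((p-2)\tr A(x)+\sigma\frac{(b(x)-b(x'))\cdot z}{|z|^2}\Big)+c_0\tr A(x),\\
\mathcal V(f):=\iint k(x,x')\frac{|f(x)|^p|f(x')|^p}{|z|^\sigma}\,dx\,dx' .
\end{gather*}
We have $0\leq k\lesssim\langle x\rangle_R^{-1}$. Integration by parts and symmetrization give
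\begin{equation}\label{nonlin}
\frac1s\re\langle Zf,F(f)\rangle=\mathcal V(f)-c_0\int(\tr A)\Phi_f|f|^p\,dx .
\end{equation}
By density, \eqref{nonlin} holds for $f\in\Hs\cap[\mu-\frac1{p-1}]$. By \eqref{Str}, it therefore holds for $f=u(t)$ at almost every $t$.

\begin{lem}\label{fixed}
There are $r_*\geq4$ and $\delta\in(0,\frac14]$ with the following property. Let $t\in\R$ and $R\geq r\geq r_*$, and put $v:=P_{>1/r}u(t)$ and $g:=\nabla|\nabla|^{s-1}v$. Then
\[
\frac1{2s}\langle[H,Z]v,v\rangle-\mathcal V(v)\geq\frac cR\int_{B_R}|g|^2dx-C\int\frac{r^\delta|g|^2}{\langle x\rangle_R^{1+\delta}}\,dx .
\]
The constants do not change if $u$ is translated in space.
\end{lem}
\begin{proof}
Rescale so that $r=1$. Then $R\geq1$, $\lambda(t)\leq1/r_*$, and $\hat v=0$ on $B_1$.

\emph{Step 1. Commutators.} We use the standard weighted pseudodifferential calculus \cite[Chapter XVIII]{H}. Let $w,w_1,w_2$ be weights of the form $\langle(x-y)/l\rangle^{-M}$, with $l\geq1$ and $M\geq0$ fixed. If a symbol $q$ satisfies
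\[
|\partial_x^\alpha\partial_\xi^{\alpha'}q|\leq C_{\alpha,\alpha'}\,w_1w_2\langle\xi\rangle^{k_1+k_2-|\alpha'|},
\]
then, uniformly in $y$ and $l$,
\[
|\langle q(x,-i\nabla)f_1,f_2\rangle|\lesssim\|w_1\langle\nabla\rangle^{k_1}f_1\|_2\|w_2\langle\nabla\rangle^{k_2}f_2\|_2 .
\]
Also, in the expansion of $m(-i\nabla)\circ\chi$ up to order $j-1$, the remainder has $j$ orders less than $m$ and is controlled by the derivatives of $\chi$ of order at least $j$.

Homogeneous symbols acting on $v$ may be smoothed inside $B_1$. Hence
\begin{equation}\label{w1}
\|wv\|_2+\|w\nabla v\|_2+\|w\langle\nabla\rangle^sv\|_2\lesssim\|wg\|_2 .
\end{equation}
The principal symbol of $[H,Z]$ is $2s|\xi|^{2s-2}A(x)\xi\cdot\xi$, and the other terms involve $\nabla A$. So by \eqref{b},
\begin{equation}\label{w2}
\frac1{2s}\langle[H,Z]v,v\rangle=\int Ag\cdot\bar g\,dx+O\Big(\int\frac{|g|^2}{\langle x\rangle_R^{2}}\,dx\Big).
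\end{equation}
Fix $\chi\in C_c^\infty$ with $0\leq\chi\leq1$, $\int\chi^{2p}=1$ and $\int\chi^2\leq1+\frac{c_0}2$. For $\chi_y:=\chi(\frac{\cdot-y}l)$ and $l\geq1$,
\begin{equation}\label{w3}
\big\|\nabla|\nabla|^{s-1}(\chi_yv)-\chi_yg\big\|_2\lesssim l^{-1}\big\|\langle(x-y)/l\rangle^{-n}g\big\|_2 .
\end{equation}
The singularity of the symbol at $\xi=0$ is harmless here, because $P_{\leq1/4}(\chi_yv)=[P_{\leq1/4},\chi_y]v$.

\emph{Step 2. Localization.} Take a smooth partition of unity $1=\sum\psi_\rho$, indexed by $\rho=R,2R,4R,\dots$, where $\psi_\rho\geq0$ is supported in $\{\langle x\rangle_R\sim\rho\}$ and $|\nabla\psi_\rho|\lesssim\rho^{-1}$. Fix $\rho$, and put
\[
A_\rho:=\psi_\rho A,\qquad l:=\rho^{1/2},\qquad\mathcal E_\rho:=\int\langle x/\rho\rangle^{-2}|g|^2dx\lesssim1 .
\]
Since $s<\frac n2$, multiplication by $\chi_y$ is bounded on $\Hs$, uniformly in $y$ and $l$. By \eqref{small}, \eqref{comp} and $l/\lambda(t)\geq r_*$, the function $\chi_yv$ lies within $\varepsilon_0$ of $\chi_y(x(t))u(t)\in\mathcal B$, provided that $r_*$ is large. We may thus apply \eqref{robust} to $h=\chi_yv$ and the matrix $A_\rho(y)$, and integrate with respect to $l^{-n}dy$.

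By \eqref{w3} and $|\nabla A_\rho|\lesssim\rho^{-2}$, the integrated right side is at most
\[
\Big(1-\frac{c_0}2\Big)\int A_\rho g\cdot\bar g\,dx+C\rho^{-\frac32}\mathcal E_\rho .
\]
The integrated left side is the integral of $|z|^{-\sigma}|v(x)|^p|v(x')|^p$ against the nonnegative kernel
\[
\int\big(J(A_\rho(y),z)+c_0\tr A_\rho(y)\big)\chi_y^p(x)\chi_y^p(x')\,\frac{dy}{l^n}.
\]
For $|z|\leq\rho^{1/4}$, this kernel is at least $\psi_\rho(x)k(x,x')-C\rho^{-5/4}\mathbf 1_{|x|\leq C\rho}$. For $|z|>\rho^{1/4}$, we use $\psi_\rho k\lesssim\rho^{-1}$ together with
\[
\int_{|z|>\rho^{1/4}}|z|^{-\sigma}|v(x')|^pdx'\lesssim\rho^{-\sigma/8},
\]
which follows from H\"older's inequality. So replacing the kernel by $\psi_\rho(x)k(x,x')$ costs at most
\[
C\rho^{-\frac54}\|v\|_{L^{n/\mu}(B_{C\rho})}^{2p}+C\rho^{-1-\frac\sigma8}\|v\|_{L^p(B_{C\rho})}^p\lesssim\rho^{-1-\delta}\mathcal E_\rho,\qquad\delta:=\min\Big(\frac14,\frac\sigma8\Big).
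\]
Here we used $2\leq p\leq n/\mu$, and the fact from Step 1 that a smooth cutoff of $v$ at scale $C\rho$ has $H^s$ norm at most $C\mathcal E_\rho^{1/2}$.

Summing over $\rho$, we obtain
\[
\mathcal V(v)\leq\Big(1-\frac{c_0}2\Big)\int Ag\cdot\bar g\,dx+C\int\frac{|g|^2}{\langle x\rangle_R^{1+\delta}}\,dx .
\]
Together with \eqref{w2} and \eqref{b}, this proves the lemma.
\end{proof}

We now let the cutoffs depend on time. Define the density
\[
\mathfrak e(t,x):=\big|\nabla|\nabla|^{s-1}u\big|^2+\Phi|u|^p .
\]

\begin{prop}\label{Mor}
Assume $(L_\beta)$, and let $0<\eta\leq\frac14$ and $\rho\geq0$. Let $r(t)\geq r_*$ be Lipschitz with $|r'|\leq r^{1-2s-2\eta}$, and put $R(t):=r(t)^{1+\eta}+\rho$. Define
\[
M(t):=\frac1{2s}\langle iZv,v\rangle,\qquad v:=P_{>1/r(t)}u(t).
\]
Then $|M|\lesssim\|v\|_{\dot H^{1/2}}^2$, the function $M$ is locally absolutely continuous, and
\begin{equation}\label{M}
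M'\geq c\int\frac{\Phi|u|^p}{\langle x\rangle_R}\,dx+\frac cR\int_{B_R}\mathfrak e\,dx-Cr^{-\eta\delta}\int\frac{R^\delta\,\mathfrak e}{\langle x\rangle_R^{1+\delta}}\,dx-Cr^{\beta-2s}.
\end{equation}
The same holds with any fixed center in place of the origin.
\end{prop}
\begin{proof}
Multiplication by $b$ is bounded on $L^2$ and, by Hardy's inequality, on $\dot H^1$, uniformly in $R$. It is therefore bounded on $\dot H^{1/2}$, which gives the bound on $M$.

Write $P=P_{>1/r}$. If $r$ is constant, then
\[
M'=\frac1{2s}\langle[H,Z]v,v\rangle-\frac1s\re\langle PZPu,F\rangle .
\]
To justify this, replace $v$ by $P_{\leq N}v$ and let $N\to\infty$. The commutator form is bounded on $H^s$, while $\nabla u\in L^\infty_t[\mu+1]$ and $F\in L^1_{t,loc}[n-\mu-1]$.

By the support of $\hat b$, we have $(Z-PZP)u=(Z-PZP)P_{\leq4/r}u$. Bernstein's inequality, Lemma \ref{decay} and $(L_\beta)$ give
\[
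|\langle(Z-PZP)u,F\rangle|\lesssim r^{-1}\|P_{\leq4/r}u\|_{[\frac n2-\gamma]}\|F\|_{[\frac n2+\gamma]}\lesssim r^{\beta-2s}.
\]
By convexity, $|v|^p\geq(|u|^p-p|u|^{p-1}|u-v|)_+$. Since $0\leq k\lesssim R^{-1}$, it follows that
\[
\mathcal V(u)\leq\mathcal V(v)+\frac CR\int|F||P_{\leq1/r}u|\,dx\leq\mathcal V(v)+Cr^{\beta-2s}.
\]
Now apply \eqref{nonlin} and Lemma \ref{fixed}, and note that $r^\delta\leq r^{-\eta\delta}R^\delta$. Replacing $g$ by $\nabla|\nabla|^{s-1}u$ costs at most $CR^{-1}\|P_{\leq1/r}u\|_{\Hs}^2\lesssim r^{\beta-2s}$. This proves \eqref{M} for constant $r$.

If $r$ varies, there are two more terms. By \eqref{b} and the rescaled form of \eqref{w1}, the derivative of $b$ contributes at most
\[
C|R'|\int\frac{R|v||\nabla v|}{\langle x\rangle_R^2}\,dx\lesssim|R'|\,r^{2s-1}\int\frac{R|g|^2}{\langle x\rangle_R^2}\,dx\lesssim r^{-\eta}\int\frac{R^\delta|g|^2}{\langle x\rangle_R^{1+\delta}}\,dx .
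\]
The derivative of $P$ involves only the frequencies $1\leq r|\xi|\leq3$. It contributes at most $C|r'|\,r^{2s-2}\|P_{\leq4/r}u\|_{\Hs}^2\lesssim r^{\beta-2s}$. Both terms are covered by the errors in \eqref{M}.
\end{proof}

\section{Proof of Theorem \ref{Thm0}}
For a small $\eta>0$ and $r\geq1$, define the finite quantity
\[
Y(r):=\sup\Big\{\frac1\rho\int_I\int_{B_\rho(y)}\mathfrak e\,dx\,dt:\ |I|\leq r^{2s+2\eta},\ y\in\R^n,\ \rho\geq r^{1+\eta}\Big\},
\]
where $I$ ranges over intervals. The next two lemmas are the two halves of the iteration.

\begin{lem}\label{A}
If $(L_\beta)$ holds, then $Y(r)\lesssim1+r^{\beta+2\eta}$.
\end{lem}
\begin{proof}
Integrate \eqref{M} over $I$ with $r$ constant, and take the supremum over $I$, the center and $R$. By \eqref{half}, the boundary terms are $O(1+r^{\beta+2\eta})$. Decomposing the weight $R^\delta\langle x\rangle_R^{-1-\delta}$ dyadically, we get
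\[
Y(r)\lesssim1+r^{\beta+2\eta}+r^{-\eta\delta}Y(r).
\]
The last term is absorbed for large $r$. For bounded $r$ the claim is trivial.
\end{proof}

\begin{lem}\label{B}
Let $n\leq4s$ and $\delta_1:=\frac{(n-2s)^2}{2n}$, and let $\eta$ be sufficiently small in terms of $n$ and $s$. If $Y(r)\lesssim r^\alpha$ with $-1\leq\alpha\leq\max(\beta_0,0)+2\eta$, then $(L_{\alpha-\delta_1})$ holds.
\end{lem}
\begin{proof}
Here $\gamma=\frac n2$ and $F\in L^\infty_tL^1$. Let $r=1/N\geq1$. For $j=1,2,4,\dots$, put
\[
\mathcal T_j:=\sup\Big\{\int_I\int_{B_{jr}(y)}|F|\,dx\,dt:\ |I|\leq jr^{2s},\ y\in\R^n\Big\}.
\]
Insert \eqref{kernel} in \eqref{Duh}, and divide the time integral into the regions $\langle N^{2s}(t-t')\rangle\sim j$. This gives
\[
\|P_Nu(t)\|_\infty\lesssim r^{-n}\sum_jj^{-\frac n2}\mathcal T_j .
\]
Next pair the two formulas in \eqref{Duh}, with times $t''<t<t'$, and consider the region $\langle N^{2s}(t'-t'')\rangle\sim j$. For fixed $(t',x')$, the integral in $(t'',x'')$ is at most $Cr^{-n}j^{-n/2}\mathcal T_j$. The remaining integral of $|F(t',x')|$ is at most $Cjr^{2s}$. Hence
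\begin{equation}\label{dd}
N^{2s}\|P_Nu(t)\|_2^2+\|P_Nu(t)\|_\infty\lesssim r^{-n}\sum_jj^{1-\frac n2}\mathcal T_j .
\end{equation}

Let $0<\theta<\frac{2s}n$ and $p_1:=p-\frac1{1-\theta}>0$. By Lemma \ref{decay} and \eqref{HLS}, $u$ is bounded in $[a]$ for $\mu\leq a<2\mu$, and $\Phi$ is bounded in $[a]$ for $\frac\sigma2\leq a<\sigma$. Since
\[
\frac\sigma2+p_1\mu<n<2n-\frac{n-2s}{1-\theta}=\sigma+2p_1\mu,
\]
the function $\Phi|u|^{p_1}$ is bounded in $L^1$. Now $|F|=(\Phi|u|^p)^\theta(\Phi|u|^{p_1})^{1-\theta}$, so
\[
\int_I\int_B|F|\,dx\,dt\lesssim|I|^{1-\theta}\Big(\int_I\int_B\mathfrak e\,dx\,dt\Big)^\theta
\]
for every ball $B$. We use the bound on $Y(r_1)$ with $r_1:=j^{1/2s}r$ and the radius $\rho:=jr\,r_1^\eta\geq r_1^{1+\eta}$. It gives
\[
\mathcal T_j\lesssim jr^{2s}\big(r^{1-2s}r_1^{\alpha+\eta}\big)^\theta .
\]
Therefore the right side of \eqref{dd} is at most
\[
Cr^{\beta+1-2s}\sum_jj^{2-\frac n2+\frac{\theta(\alpha+\eta)}{2s}},\qquad\beta:=\alpha-(n-2s)+(1-\theta)(2s-1-\alpha)+\theta\eta .
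\]

The series converges for small $\eta$, provided that $\frac1n\max(\beta_0,0)<\frac n2-2$. This is where \eqref{dim} is used. If $n\geq6$, the inequality holds because $\beta_0=4s-1-n<n$. If $n=5$ and $s\leq2$, it holds because $\beta_0\leq2$.

Finally, for $\theta=\frac{2s}n$, $\eta=0$ and $\alpha\geq-1$, we would have $\beta-\alpha\leq-2\delta_1$. So $\beta\leq\alpha-\delta_1<2s-1$ when $\theta$ is close to $\frac{2s}n$ and $\eta$ is small. Summing over the dyadic frequencies below $1/r$ completes the proof.
\end{proof}

We now complete the proof of Theorem \ref{Thm0}. If $n>4s$, take $\eta=\frac14$. If $n\leq4s$, fix $\eta<\frac14\min(1,\delta_1)$ as in Lemma \ref{B}. We claim that
\begin{equation}\label{stage}
Y(r)\lesssim1,\qquad\text{and }(L_\beta)\text{ holds for some }\beta<-2\eta .
\end{equation}
For $n>4s$, this follows from $\beta_0<-1$ and Lemma \ref{A}. For $n\leq4s$, Lemmas \ref{A} and \ref{B} allow us to replace $\beta$ by $\max(\beta+2\eta,0)-\delta_1$. Starting from $\beta_0$, we arrive at \eqref{stage} in finitely many steps.

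Now suppose that $Y(r)\lesssim r^\alpha$ with $\alpha\leq0$, and that $(L_\beta)$ holds with $\beta<-2\eta$. Given $r_0\geq r_*$, $t_0\in\R$, $\rho\geq0$ and a center $y$, apply Proposition \ref{Mor} with
\[
r(t):=\big(r_0^{2s+2\eta}+|t-t_0|\big)^{\frac1{2s+2\eta}}.
\]
The set where $2^mr_0\leq r(t)<2^{m+1}r_0$ is covered by a bounded number of intervals of length $(2^mr_0)^{2s+2\eta}$, and $R(t)$ is comparable to a constant there. Summing the errors over $m\geq0$, we get, for all $t_-<t_+$,
\begin{equation}\label{global}
\begin{split}
&\int_{t_-}^{t_+}\Big(\int\frac{\Phi|u|^p}{R(t)+|x-y|}\,dx+\frac1{R(t)}\int_{B_{R(t)}(y)}\mathfrak e\,dx\Big)dt\\
&\qquad\lesssim\|u(t_-)\|_{\dot H^{1/2}}^2+\|u(t_+)\|_{\dot H^{1/2}}^2+r_0^{\alpha-\eta\delta}+r_0^{\beta+2\eta}.
\end{split}
\end{equation}
By \eqref{half}, $u$ is bounded in $\dot H^{1/2}$. We distinguish two cases.

\emph{Case (i): $\lambda$ is bounded away from zero on a half-line.} On this half-line, $|x(t)|+R(t)\lesssim1+|t|$. By \eqref{comp}, the integral of $\Phi|u|^p$ over $B_C(x(t))$ is at least $c>0$. Thus \eqref{global}, with $\alpha=0$, implies that $(1+|t|)^{-1}$ is integrable on a half-line. This is absurd.

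\emph{Case (ii): $\lambda(t_k^\pm)\to0$ along some sequences $t_k^\pm\to\pm\infty$.} By \eqref{comp}, for each fixed $N$, the functions $P_{>N}u(t_k^\pm)$ tend to zero in $H^{1/2}$. Together with \eqref{half} and \eqref{stage}, this gives $\|u(t_k^\pm)\|_{\dot H^{1/2}}\to0$.

We claim that $(L_\beta)$ holds for some $\beta<-1$. This is already known if $n>4s$. Let $n\leq4s$, and suppose that $Y(r)\lesssim r^\alpha$ with $-1\leq\alpha\leq0$. By Lemma \ref{B}, we may use \eqref{global} with $\beta=\alpha-\delta_1$. Take $t_\pm=t_k^\pm$ and let $k\to\infty$, so that the boundary terms disappear. If $|t-t_0|\leq r_0^{2s+2\eta}$ and $\rho\geq r_0^{1+\eta}$, then $\rho\leq R(t)\lesssim\rho$. Since $2\eta+\eta\delta<\delta_1$, we conclude that
\[
Y(r_0)\lesssim r_0^{\alpha-\eta\delta}.
\]
Starting from $\alpha=0$, we reach $\alpha=-1$ in finitely many steps. Lemma \ref{B} then gives $(L_{-1-\delta_1})$, which proves the claim.

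By \eqref{half}, it follows that $u\in L^\infty_tL^2$ and $\|u(t_k^+)\|_2\to0$. Conservation of mass gives $u\equiv0$, which contradicts $0\notin\mathcal C$. Theorem \ref{Thm0} is proved.

\section{Proof of Theorem \ref{Thm} and Corollary \ref{Cor}}
Let $L(e)$ be the supremum of $\|u\|_{S((T_-,T_+))}$ over all solutions with $K(u_0)<K(Q)$ and $E(u)\leq e$. Put
\[
E_c:=\sup\{e\leq E(Q):\ L(e)<\infty\}.
\]
By \eqref{trap} and Proposition \ref{LWP}, $E_c>0$.

\begin{lem}\label{PS}
Let $u_k$ be solutions with $K(u_k(0))<K(Q)$, $E(u_k)\leq E(Q)$ and $\limsup E(u_k)\leq E_c$. Suppose that the norms of $u_k$ in $S((T_-,0])$ and in $S([0,T_+))$ both tend to infinity; they may also be infinite. Then a subsequence of $u_k(0)$ converges in $\Hs$ modulo the symmetries $T_{\lambda,y}$.
\end{lem}
\begin{proof}
By Proposition \ref{LWP}(i), $\|e^{itH}u_k(0)\|_{S(\R)}\geq c$. Interpolating between $L^{q_0/2}_t[\mu-2\kappa]$ and $L^\infty_t[\mu]$, we find times $t_k$ with $\|e^{it_kH}u_k(0)\|_{[\mu]}\geq c$. A bounded sequence in $\Hs$ that does not tend to zero in $[\mu]$ has a nonzero weak limit, modulo symmetries and along a subsequence \cite{G}. So, after applying symmetries and moving the initial time from $0$ to $\tau_k$, we may assume that
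\[
u_k(\tau_k)=e^{i\tau_kH}(f+h_k),\qquad f\neq0,\qquad h_k\rightharpoonup0,
\]
where either $\tau_k\equiv0$ or $\tau_k\to\pm\infty$. Let $U$ be the solution with $U(\tau_k)-e^{i\tau_kH}f\to0$, and let $w_k$ be the solution with $w_k(\tau_k)=e^{i\tau_kH}h_k$.

Up to $o(1)$, the values of $K$ and $V$ at $u_k(\tau_k)$ are the sums of their values at these two parts. For $V$, this follows from the nonlocal Brezis-Lieb lemma \cite[Lemma 2.4]{MS} if $\tau_k\equiv0$, and from dispersion otherwise.

Suppose that $\|h_k\|_{\Hs}\geq c$ along a subsequence. By \eqref{trap}, $U$ and $w_k$ then have $K<K(Q)$ and energy at most $E_c-c'$ for large $k$. So they are global and bounded in $S(\R)$.

The functions $w_k$ are bounded in $L^\infty_t\Hs$, and $\partial_tw_k$ are bounded in $L^\infty_t\dot H^{-s}$. Along a subsequence, $w_k\to w$ in $C_{loc}(\R;L^2_{loc})$ and almost everywhere. Consequently $\Phi_{w_k}\to\Phi_w$ locally in measure, and $F(w_k)\rightharpoonup F(w)$ in $S'$. By \eqref{e1}, the limit $w\in S(\R)$ solves \eqref{IE} with $\ell=0$ and $t_0=\lim\tau_k$. Hence $w=0$.

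As in the Brezis-Lieb lemma, dominated convergence now shows that
\[
\Theta(U+w_k)-\Theta(U)-\Theta(w_k)\to0\qquad\text{for }\ \Theta(z)=|z|^p\ \text{ and }\ \Theta(z)=|z|^{p-2}z,
\]
in the mixed norms that correspond to $S$. The cross terms $\Phi_U|w_k|^{p-1}$ and $\Phi_{w_k}|U|^{p-1}$ tend to zero in $S'$. To see this, approximate the fixed factor by a bounded function of compact support, and use that the other factor tends to zero locally in measure. Thus
\[
\|F(U+w_k)-F(U)-F(w_k)\|_{S'}\to0 .
\]
By Proposition \ref{LWP}(iii) with $\tilde u=U+w_k$, the solutions $u_k$ are bounded in $S$. This is a contradiction.

So $h_k\to0$ in $\Hs$. If $\tau_k\to\pm\infty$, then $e^{itH}(f+h_k)$ is small in $S$ on the half-line $\pm(t-\tau_k)\geq0$. This contradicts Proposition \ref{LWP}(i) and the hypothesis. Hence $\tau_k\equiv0$, and $u_k(0)\to f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
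Suppose that $E_c<E(Q)$. Take solutions with $K<K(Q)$ and $E(u_k)\leq E_c+\frac1k$ whose norms in $S$ tend to infinity. Translate them in time so that Lemma \ref{PS} applies. By Proposition \ref{LWP}(iii), the solution $u$ with the limiting data has infinite norm in $S$ in both time directions. Applying Lemma \ref{PS} to arbitrary time translates of $u$, we see that $u$ is compact. By \eqref{trap}, $\sup_tK(u(t))<K(Q)$. This contradicts Theorem \ref{Thm0}. Hence $E_c=E(Q)$, and (i) follows from Proposition \ref{LWP}(ii).

In case (ii), \eqref{trap} shows that $K(u(t))>K(Q)$ for all $t$. If $u$ scattered, then $V(u(t))\to0$, and so $K(u(t))\to2E(u)<2E(Q)<K(Q)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Suppose that $u$ does not scatter forward in time. Then $\|u\|_{S([0,T_+))}=\infty$. Since $E_c=E(Q)$, Lemma \ref{PS} applies to $u(t_k+\cdot)$ for every sequence $t_k\to T_+$. As above, the limiting data generate a nonzero compact solution.

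If $\sup_{[0,T_+)}K(u(t))<K(Q)$, the same bound holds for this solution by weak convergence, contrary to Theorem \ref{Thm0}. So we may choose $t_k\to T_+$ with $K(u(t_k))\to K(Q)$. The limit $f$ then satisfies $K(f)=K(Q)$ and $E(f)=E(Q)$. It is an extremal for \eqref{sharp}, and hence $f\in\mathcal M$.
\end{proof}

\section{Proof of Theorem \ref{Thm3}}
Let $\sigma=n$, $p=\frac n{n-2s}$ and $\Phi_u=|u|^p$. The relation $p\mu=n-\frac\sigma2$ still holds, and the convolution is replaced by the identity. We go through the places where the kernel or the assumption $p\geq2$ was used.

In Section 2, estimate \eqref{e2} follows from H\"older's inequality. We have $|\nabla F(u)|\lesssim|u|^{2p-2}|\nabla u|$, which gives \eqref{e3} as before if $p\geq2$. If $p<2$, then $\mu>s$. We place $\nabla u$ in $L^q_t$ with $\frac1q=\frac12-\frac{2p-2}{q_0}$, and obtain \eqref{e3} with right side $\|u\|_S^{2p-2}\|u\|_X$. This suffices for Proposition \ref{LWP}.

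In Section 3, define $V_A:=\frac1n(\tr A)V$. Then $V(f_\tau)=\tau^{\nu_0}V(f)$ with $\nu_0=(n-1)(p-1)>2s$, and the rest of the proof of Proposition \ref{coer} is unchanged.

In Section 4, we have $W=|u|^{2p-2}$, and \eqref{gain} holds after decreasing $\varepsilon$.

In Section 5, put $\mathcal V(f):=(\frac1n+c_0)\int(\tr A)|f|^{2p}dx$. Identity \eqref{nonlin} holds for $f\in\Hs\cap[\mu-\frac1{2p-1}]$. In Lemma \ref{fixed}, only $z=0$ occurs, so the term with $\|v\|_{L^p}$ is absent. In Proposition \ref{Mor}, we use $|u|^{2p}\leq|v|^{2p}+2p|F||u-v|$.

In Lemma \ref{B}, the function $\Phi=|u|^p$ is bounded in $[a]$ for $\frac n2\leq a<n$, as required. In Lemma \ref{PS}, the Brezis-Lieb argument is applied directly to $\Theta(z)=|z|^{2p-2}z$, and there are no cross terms. All other steps are the same, and Theorem \ref{Thm3} follows.

\end{document}
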